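# A short proof of sharp growth bounds for homogenization correctors at a flat interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Josien and Raithel constructed the correctors of two heterogeneous media glued along a flat interface and bounded their growth. We give a short, self-contained proof of their theorem. It uses one estimate for the homogenization commutator twice, and needs no two-scale expansion, excess decay, inductive construction or heterogeneous Green's function. It also removes the logarithmic losses for the flux corrector. In the endpoint case the bound $\ln^3 r$ becomes $\ln r$, which is optimal.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $\lambda,\nu\in(0,1]$. Repeated indices are summed. A matrix $b$ is *$\lambda$-elliptic* if $\xi\cdot b\xi\ge\lambda|\xi|^2$ and $\xi\cdot b^{-1}\xi\ge\lambda|\xi|^2$ for all $\xi$. In particular $|b\xi|\le|\xi|/\lambda$.

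Let $a_-,a_\circ,a_+$ be random $\lambda$-elliptic coefficient fields on $\mathbb R^d$, and let $\bar a_\pm$ be deterministic constant $\lambda$-elliptic matrices. Put $I=\{x_1=0\}$ and

$$
a=\begin{cases}a_-&x_1<-1,\\ a_\circ&|x_1|<1,\\ a_+&x_1>1,\end{cases}
\qquad
\bar a=\begin{cases}\bar a_-&x_1<0,\\ \bar a_+&x_1>0,\end{cases}
\qquad
P_k(x)=x_k+\frac{(\bar a_--\bar a_+)_{1k}}{(\bar a_+)_{11}}\max(x_1,0).
$$

Then $\nabla\cdot\bar a\nabla P_k=0$.

Random fields are measurable maps from a probability space $\Omega$ to $L^2_{\rm loc}(\mathbb R^d)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, set $Q=(-\frac12,\frac12)^d$, and define

$$
\|h\|_{x,r}=\Big(\frac1{|B_r|}\int_{B_r(x)}|h|^2\Big)^{1/2},
\qquad
[h]_p=\sup_{x\in\mathbb R^d}\big\|\,\|h\|_{L^2(x+Q)}\big\|_p .
$$

A function $w$ is *strictly sublinear* if $\inf_c\|w-c\|_{0,r}=o(r)$, and *strictly subquadratic* if this quantity is $o(r^2)$.

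Following [JR], a *generalized corrector* is a pair $(\phi,\sigma)$ such that

$$
\nabla\cdot a\nabla(P_k+\phi_k)=0,\qquad
\sigma_{ijk}=\partial_iN_{jk}-\partial_jN_{ik},\qquad
\Delta N_{jk}=e_j\cdot\big(\bar a\nabla P_k-a\nabla(P_k+\phi_k)\big),
\tag{1}
$$

with $\phi_k\in H^1_{\rm loc}$ strictly sublinear and $N_{jk}$ strictly subquadratic.

We assume that for each sign $\pm$ there are random fields $\phi_k^*\in H^1_{\rm loc}$ and $\sigma^*_{ijk}=-\sigma^*_{jik}\in L^2_{\rm loc}$ with

$$
\partial_i\sigma^*_{ijk}=e_j\cdot\big(\bar a_\pm^Te_k-a_\pm^T(e_k+\nabla\phi^*_k)\big).
\tag{H1}
$$

Let $\Phi$ collect all these fields, for both signs. We also assume that, for an exponent $q<\infty$ and a constant $c_q\ge1$,

$$
[\Phi(\cdot+z)-\Phi]_q\le c_q(1+|z|)^{1-\nu}\qquad\text{for all }z\in\mathbb R^d.
\tag{H2}
$$

No stationarity or independence is assumed. Finally, set

$$
\mu(r)=(1+r)^{1-\nu}\ \text{ if }\nu<1,\qquad \mu(r)=\ln(2+r)\ \text{ if }\nu=1 .
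$$

### 1.2 Previous results

Interfaces between periodic media were studied by Blanc, Le Bris and Lions [BLL] and by Josien [J]. The best general result I know is due to Josien and Raithel [JR, Theorem 1]. They assume the growth bound for all $q$, and for the generalized correctors of both $a_\pm$ and $a_\pm^T$. They prove that $(\phi,\sigma)$ exists and is unique up to constants. For $p\ge2$, $0<\nu_0<\nu$ and $r=|z|$, their bounds are

$$
\begin{aligned}
[\phi(\cdot+z)-\phi]_p&\le C\,c_{2pd/\nu}^{\,1+d/\nu_0}\,\mu(r),\\
[\sigma(\cdot+z)-\sigma]_p&\le C\,c_{2pd/\nu}^{\,1+d/\nu_0}
\begin{cases}(1+r)^{1-\nu}\ln(2+r)&\nu<1,\\ \ln^3(2+r)&\nu=1.\end{cases}
\end{aligned}
\tag{2}
$$

They show that the logarithm for $\phi$ is needed when $d\ge3$, and do not claim optimality for $\sigma$.

Their proof [JR, Sections 3–5, Appendices A and B] has five parts:

1. an excess-decay theorem, based on an adapted two-scale expansion;
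2. an induction over scales, after [FR], which builds correctors with a suboptimal rate;
3. a change of gauge, and moment bounds for a minimal radius;
4. the heterogeneous Green's function estimates of Bella and Giunti [BG];
5. a second construction of the correctors, followed by integration along paths.

Zhuge [Z] proved the Lipschitz estimate across an interface between periodic media without adapted correctors, using a convergence rate and a Campanato iteration. That result does not give the growth bounds (2). Later work on corners [JRS] and boundaries [BFJR] relies on the technique of [JR] or on Campanato iterations. I know of no other proof of (2).

### 1.3 What is new

**Theorem.** *Let $p\ge2$, $\gamma=1+\frac d{2\nu}$ and $q>\gamma p$. Assume (H1) and (H2). Then almost surely there is a generalized corrector $(\phi,\sigma)$, unique up to additive constants. For all $z\in\mathbb R^d$,*

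$$
[\phi(\cdot+z)-\phi]_p+[\sigma(\cdot+z)-\sigma]_p\le C(d,\lambda,\nu,p,q)\,c_q^{\gamma}\,\mu(|z|).
\tag{3}
$$

So $\sigma$ obeys the same bound as $\phi$. Section 5 shows that for $\nu=1$ the logarithm is needed for each of them, in every dimension $d\ge2$.

**The theorem contains [JR, Theorem 1].** Take $q=2pd/\nu$. Then $q>\gamma p$ and $c_q^\gamma\le c_q^{1+d/\nu_0}$, so (3) implies (2). The unit ball used in [JR] is covered by finitely many translates of $Q$.

The hypotheses of [JR] imply ours. Homogenized matrices inherit $\lambda$-ellipticity, and (H2) is part of their growth assumption. Their flux corrector is $\sigma^*_{ijk}=\partial_iN^*_{jk}-\partial_jN^*_{ik}$, where $N^*$ is strictly subquadratic and $\Delta N^*_{jk}$ is the divergence-free right side of (H1). Hence $\partial_jN^*_{jk}$ is harmonic, and it is constant by the mean value property. This gives (H1). Lastly, the H-topology used in [JR] has the same Borel sets as the $L^2_{\rm loc}$ topology, by the Lusin–Souslin theorem.

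**Method.** We replace $a$ by $\bar a$ outside a large cube, so that the corrector exists by Lax–Milgram. The faces of the cube are just further interfaces. With $u=P_k+\phi_k$, we read the corrector equation as an equation for the *homogenized* operator, with the commutator $(a-\bar a)\nabla u$ as its source. Averages of the commutator are small, apart from a term carried by a layer around the interfaces.

Bounding this term by Cauchy–Schwarz gives a gradient bound, by a single absorption. Bounding it again, now with the gradient bound, gives the sharp rate. Our test functions may jump across $I$, so the flux is estimated together with the gradient. This is why nothing is lost for $\sigma$.

**Credit.** Several ingredients are known, although all are proved below.

- Identity (10) is a quantitative form of Murat and Tartar's method of oscillating test functions. It appears in [JO, Section 2.1]; see [DGO] for the commutator.
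- Large-scale Lipschitz estimates and minimal radii go back to [AL, AS, GNO].
- Controlling gradients and correctors through spatial averages is familiar from [AKM, BGO, JO]. The duality argument in Lemma 1 is standard; compare [BGO].
- The layer width in Lemma 3 is chosen as in [FR, JR]. The observation that the sharp rate comes from measuring the layer in $L^1$ is from [JR].

## 2. Three deterministic lemmas

The radii $R,S,T$ always range over $\{1,2,4,\dots\}$. In this section the constants in $\lesssim$ depend only on $d$ and $\lambda$. Later they may also depend on $\nu,p,q$. Fix a radial probability density $\rho\in C_c^\infty(B_1)$ and put $\rho_r=r^{-d}\rho(\cdot/r)$.

Let $m$ be the least integer greater than $d/2+1$. An *$(x,R)$-bump* is a deterministic scalar or vector function $f$ that vanishes outside $B_R(x)$, is $H^m$ on each side of $I$, and satisfies

$$
\|\nabla^nf\|_{L^2(\mathbb R^d\setminus I)}\le R^{-d/2-n}\qquad(0\le n\le m).
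$$

It may jump across $I$. Sobolev's inequality on half-spaces gives

$$
|f|+R|\nabla f|\lesssim R^{-d}\qquad\text{off }I.
\tag{4}
$$

A *finite-energy solution* means the Lax–Milgram solution in $\{w\in H^1_{\rm loc}:\nabla w\in L^2(\mathbb R^d)\}/\mathbb R$.

### The homogenized operator

**Lemma 1.** *For every vector $(x,R)$-bump $f$ there are $(x,S)$-bumps $f_S$, $S\ge R$, with the following property. Whenever $\phi\in H^1_{\rm loc}$ and $\Xi\in L^2_{\rm loc}$ satisfy*

$$
\nabla\cdot(\bar a\nabla\phi+\Xi)=0,\qquad \lim_{S\to\infty}\|\nabla\phi\|_{0,S}=0,
\tag{5}
$$

*we have*

$$
\Big|\int f\cdot\nabla\phi\Big|\lesssim\sum_{S\ge R}\Big|\int f_S\cdot\Xi\Big| .
$$

*Proof.* Translate and dilate so that $x=0$ and $R=1$. This moves $I$ to a parallel hyperplane. No constant below depends on its position.

*Local regularity.* Let $b\in\{\bar a,\bar a^T\}$. If $\nabla\cdot(b\nabla w+g)=0$ in $B_2$, we have the classical estimate

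$$
\|\nabla w\|_{H^n(B_1\setminus I)}\le C_n\big(\|\nabla w\|_{L^2(B_2)}+\|g\|_{H^n(B_2\setminus I)}\big).
\tag{6}
$$

Indeed, difference quotients parallel to $I$ commute with $b$. So repeated use of Caccioppoli's inequality bounds $\nabla\partial^\alpha w$ for tangential multi-indices $|\alpha|\le n$. On each side of $I$, the equation expresses $\partial_1^2w$ through the other second derivatives and $\nabla\cdot g$. Induction on the number of normal derivatives gives (6).

Now apply a cutoff, use Sobolev's inequality on half-spaces, and rescale. If $\nabla\cdot b\nabla w=0$ in $B_r(y)$ and $y\notin I$, this gives

$$
|\nabla^nw(y)|\le C_n\,r^{1-n-d/2}\|\nabla w\|_{L^2(B_r(y))}\qquad(n\ge1).
\tag{7}
$$

*Decay.* Let $v$ be the finite-energy solution of $\nabla\cdot(\bar a^T\nabla v+f)=0$, so that $\|\nabla v\|_{L^2}\lesssim1$. For $r\ge2$ put $g=\mathbf 1_{\mathbb R^d\setminus B_r}\nabla v$, and let $w$ be the finite-energy solution of $\nabla\cdot(\bar a\nabla w+g)=0$. Since $g=0$ in $B_r$, estimate (7) and the energy estimate give

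$$
\|g\|_{L^2}^2=-\int\nabla v\cdot\bar a\nabla w=\int f\cdot\nabla w\lesssim r^{-d/2}\|g\|_{L^2}.
$$

Thus $\|\nabla v\|_{L^2(\mathbb R^d\setminus B_r)}\lesssim r^{-d/2}$. Applying (7) to $v$ with $r=|y|/2$ yields

$$
|\nabla^nv(y)|\lesssim|y|^{1-d-n}\qquad(|y|\ge4,\ y\notin I)
\tag{8}
$$

for $1\le n\le m+1$. Since $d\ge2$, the case $n=1$ shows that $v$ has a limit at infinity. After subtracting it, (8) also holds for $n=0$. By (6) and Poincaré's inequality, $\|v\|_{H^{m+1}(B_8\setminus I)}\lesssim1$.

*Testing.* Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and put $\eta_S=\eta(\cdot/S)$. Define

$$
F_1=\nabla(\eta_1v),\qquad F_S=\nabla\big((\eta_S-\eta_{S/2})v\big)\quad(S\ge2).
$$

By the bounds on $v$, we have $F_S=Cf_S$ with $f_S$ a $(0,S)$-bump.

Let $T\ge8$, and let $c$ be the mean of $\phi$ on $B_T$. Test (5) with $\eta_Tv$, test the equation for $v$ with $\eta_T(\phi-c)$, and subtract:

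$$
\int f\cdot\nabla\phi-\sum_{S\le T}\int F_S\cdot\Xi
=\int v\,\nabla\eta_T\cdot\bar a\nabla\phi-\int(\phi-c)\,\nabla v\cdot\bar a\nabla\eta_T .
$$

By (8) and Poincaré's inequality, the right side is $O(\|\nabla\phi\|_{0,T})$. It tends to zero as $T\to\infty$. ∎

### The commutator

Fix a realization for which (H1) holds. Put $\Phi^x=\Phi-\int_{x+Q}\Phi$, which also satisfies (H1).

For $L\in[2,\infty]$, let $a^L=a$ in $\Box_L=(-L,L)^d$ and $a^L=\bar a$ elsewhere. In particular $a^\infty=a$. Set

$$
\Sigma=I\cup\partial\Box_L,\qquad \Sigma_\ell=\{y:\operatorname{dist}(y,\Sigma)\le3\ell\}.
$$

The set $\Sigma$ lies in at most $2d+1$ hyperplanes. Hence $|\Sigma_\ell\cap B_R(x)|\lesssim\ell R^{d-1}$, uniformly in $L$ and $x$.

**Lemma 2.** *Let $u\in H^1_{\rm loc}$ solve $\nabla\cdot a^L\nabla u=0$, and put $\Xi=(a^L-\bar a)\nabla u$. For every vector $(x,R)$-bump $f$ and every $\ell\ge1$,*

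$$
\Big|\int f\cdot\Xi\Big|\lesssim R^{-d}\int_{B_R(x)}\Big(\frac{|\Phi^x|}R+\mathbf 1_{\Sigma_\ell}\Big(1+\frac{|\Phi^x|}\ell\Big)\Big)|\nabla u| .
\tag{9}
$$

*Proof.* In $D_\pm=\Box_L\cap\{\pm y_1>1\}$ we have $a^L=a_\pm$. Let $\phi^*,\sigma^*$ be the components of $\Phi^x$ for this sign. By (H1),

$$
\Xi_k=-\nabla\phi_k^*\cdot a_\pm\nabla u-\partial_i\sigma^*_{ijk}\,\partial_ju\qquad\text{in }D_\pm .
$$

For Lipschitz $\zeta$ with compact support in $D_\pm$, it follows that

$$
\int\zeta\,\Xi_k=\int\partial_i\zeta\,\big(\phi_k^*(a_\pm)_{ij}+\sigma^*_{ijk}\big)\partial_ju .
\tag{10}
$$

For the first term, we tested the equation for $u$ with $\zeta\phi_k^*$. For the second, we integrated by parts and used $\sigma^*_{ijk}\partial_i\partial_ju=0$. That computation is valid for any smooth $u$, and its result extends to $H^1_{\rm loc}$ by density.

Choose $0\le\chi\le1$ with $\chi=0$ within distance $2\ell$ of $\Sigma$, $\chi=1$ off $\Sigma_\ell$, and $|\nabla\chi|\le1/\ell$. Then $\chi\Xi$ vanishes outside $D_+\cup D_-$. Apply (10) with $\zeta=\mathbf 1_{D_\pm}\chi f_k$, and sum over $k$ and both signs. By (4), this bounds $\int\chi f\cdot\Xi$ by the two terms of (9) that contain $\Phi^x$. The remaining term bounds $\int(1-\chi)f\cdot\Xi$, because $|\Xi|\lesssim|\nabla u|$. ∎

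### The gradient bound

Define

$$
\delta_S(x)=\frac{1+\|\Phi^x\|_{x,S}}S,\qquad
r_*(x)=\inf\Big\{R:\ \sum_{S\ge R}\delta_S(x)^{1/3}\le\varepsilon\Big\},
$$

where $\varepsilon=\varepsilon(d,\lambda)\in(0,1]$ is chosen in the next proof. Note that $r_*$ depends only on the given field $\Phi$, and not on $L$.

**Lemma 3.** *Let $L\in[2,\infty]$ and $\xi\in\mathbb R^d$. Suppose that $u=\xi\cdot P+\phi$ solves $\nabla\cdot a^L\nabla u=0$, and that $\|\nabla\phi\|_{0,S}\to0$ as $S\to\infty$. Then*

$$
\|\nabla\phi\|_{x,R}\lesssim|\xi|\qquad\text{for all }x\in\mathbb R^d\text{ and }R\ge r_*(x).
$$

*Proof.* Fix $x$ with $r_*=r_*(x)<\infty$. The number $M=|\xi|+\sup_{R\ge r_*}\|\nabla\phi\|_{x,R}$ is finite.

Let $S\ge r_*$ and let $f$ be an $(x,S)$-bump. Use (9) with $\ell=S\delta_S^{2/3}$, which is at least $1$ because $\delta_S\ge1/S$. By Cauchy–Schwarz and $\delta_S\le1$,

$$
\Big|\int f\cdot\Xi\Big|\lesssim\Big(\delta_S+\Big(\frac\ell S\Big)^{1/2}+\frac{S\delta_S}\ell\Big)M\lesssim\delta_S^{1/3}M .
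$$

Since $\nabla\cdot\bar a\nabla P=0$, the pair $(\phi,\Xi)$ satisfies (5). Lemma 1 therefore gives

$$
\Big|\int f\cdot\nabla\phi\Big|\lesssim\varepsilon M\qquad\text{for every $(x,R)$-bump $f$ with }R\ge r_* .
\tag{11}
$$

Let $R\ge r_*$, $\theta\in(0,1)$ and $\psi=\rho_{\theta R}*\phi$. For $y\in B_{2R}(x)$, the field $\rho_{\theta R}(y-\cdot)e_i$ is $C_\theta$ times an $(x,4R)$-bump. So (11) gives $|\nabla\psi|\lesssim C_\theta\varepsilon M$ on $B_{2R}(x)$. Moreover $\|\phi-\psi\|_{x,2R}\lesssim\theta R\|\nabla\phi\|_{x,4R}\le\theta RM$. By Caccioppoli's inequality,

$$
\|\nabla\phi\|_{x,R}\lesssim|\xi|+\frac1R\|\phi-\psi(x)\|_{x,2R}\lesssim|\xi|+(\theta+C_\theta\varepsilon)M .
$$

Take the supremum over $R\ge r_*$. Choosing first $\theta$ and then $\varepsilon$ small gives $M\le C|\xi|+M/2$. ∎

## 3. From averages to growth

**Lemma 4.** *Let $p\ge2$ and $K>0$. Let $h$ be a scalar random field such that*

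$$
[h]_p\lesssim K,\qquad \Big\|\int fh\Big\|_p\lesssim KR^{-\nu}\quad\text{for all $x$, $R$ and all $(x,R)$-bumps }f .
\tag{12}
$$

*Then there is a random field $N[h]\in H^1_{\rm loc}$ with $\Delta N[h]=h$ such that $w=\nabla N[h]$ satisfies*

$$
[w(\cdot+z)-w]_p\lesssim K\mu(|z|)\qquad(z\in\mathbb R^d).
\tag{13}
$$

*Moreover, (13) holds for every random $w\in H^1_{\rm loc}$ whose partial derivatives satisfy (12).*

*Proof.* Let $\Gamma$ be the fundamental solution of $\Delta$. Put

$$
\kappa_1=\Gamma-\Gamma*\rho_1,\qquad \kappa_R=\Gamma*(\rho_{R/2}-\rho_R)\quad(R\ge2).
$$

By the mean value property, $\kappa_R$ vanishes outside $B_R$. We have $\kappa_1\in W^{1,1}$, and for $R\ge2$ we have $\kappa_R=R^{2-d}\kappa(\cdot/R)$ with a fixed $\kappa\in C_c^\infty$.

Let $N_R=\kappa_R*h$. Minkowski's inequality gives $[\nabla N_1]_p\lesssim K$. For $R\ge2$ and every $y$, (12) gives

$$
R^{-1}\|\nabla N_R(y)\|_p+\|\nabla^2N_R(y)\|_p+\|\rho_R*h(y)\|_p\lesssim KR^{-\nu}.
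\tag{14}
$$

Since $p\ge2$, we have $[g]_p\le\sup_y\|g(y)\|_p$ for any random field $g$. Hence the series

$$
N[h](y)=N_1(y)+\sum_{R\ge2}\big(N_R(y)-N_R(0)-y\cdot\nabla N_R(0)\big)
$$

converges in $L^p(\Omega;H^1(B))$ for every ball $B$. The partial sum over $R\le S$ has Laplacian $h-\rho_S*h$, which tends to $h$ by (14). Also by (14),

$$
\big[\nabla N[h](\cdot+z)-\nabla N[h]\big]_p\lesssim K+K\sum_{R\ge2}\min(R,|z|)\,R^{-\nu}\lesssim K\mu(|z|).
$$

For the last assertion, consider $\partial_jN[\partial_jw]$. Its partial sums equal $w-\rho_S*w$ up to constants, and $\rho_S*\nabla w\to0$ by (14). So $w-\partial_jN[\partial_jw]$ is constant, and (13) follows. ∎

## 4. Proof of the theorem

**Step 1: Moments of $r_*$.** By Jensen's inequality,

$$
\|\Phi^x\|_{L^2(y+Q)}^2\le\int_{x-y+2Q}\|\Phi(\cdot+z)-\Phi\|^2_{L^2(y+Q)}\,dz .
$$

Using (H2) and Minkowski's inequality in $L^{q/2}(\Omega)$, and covering $B_R(x)$ by unit cubes, we get

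$$
\big\|\,\|\Phi^x\|_{x,R}\big\|_q\lesssim[\mathbf 1_{B_R(x)}\Phi^x]_q\lesssim c_qR^{1-\nu}.
\tag{15}
$$

Hence $\|\delta_S(x)^{1/3}\|_{3q}\lesssim(c_qS^{-\nu})^{1/3}$. Summing over $S\ge R$ and applying Markov's inequality gives

$$
\mathbb P\big(r_*(x)>R\big)\lesssim(c_qR^{-\nu})^q .
$$

In particular $r_*(x)<\infty$ almost surely.

Define $t$ by $1/t=1/p-1/q$. The assumption $q>\gamma p$ says that $(\gamma-1)t<q$. Integrating the tail bound therefore yields, uniformly in $x$,

$$
\|r_*(x)^{d/2}\|_t=\|r_*(x)^\nu\|_{(\gamma-1)t}^{\gamma-1}\lesssim c_q^{\gamma-1}.
\tag{16}
$$

**Step 2: Estimates for the truncated problem.** Fix $k$ and $L<\infty$, and put $K=c_q^\gamma$. The field $(a^L-\bar a)\nabla P_k$ is bounded and has compact support. Let $\phi^L$ be the finite-energy solution of

$$
\nabla\cdot\big(a^L\nabla\phi^L+(a^L-\bar a)\nabla P_k\big)=0,\qquad\int_Q\phi^L=0 .
$$

It depends continuously on $a\in L^2_{\rm loc}$, so it is measurable. The function $u=P_k+\phi^L$ solves $\nabla\cdot a^L\nabla u=0$. Lemma 3 gives $\|\nabla u\|_{L^2(x+Q)}\lesssim r_*(x)^{d/2}$, so by (16)

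$$
[\nabla u]_t\lesssim c_q^{\gamma-1}.
\tag{17}
$$

Now use Lemma 2 a second time, with $\ell=1$. For every unit cube $Q'=y+Q$, Hölder's inequality, (15) and (17) give

$$
\Big\|\int_{Q'\cap B_R(x)}(1+|\Phi^x|)\,|\nabla u|\Big\|_p\lesssim KR^{1-\nu}.
$$

The ball $B_R(x)$ is covered by $O(R^d)$ such cubes, and $\Sigma_1\cap B_R(x)$ by $O(R^{d-1})$. Thus, for every $(x,R)$-bump $f$,

$$
\Big\|\int f\cdot\Xi\Big\|_p\lesssim R^{-d}\big(R^{-1}R^d+R^{d-1}\big)KR^{1-\nu}\lesssim KR^{-\nu}.
\tag{18}
$$

The bumps $f_S$ of Lemma 1 are deterministic, so

$$
\Big\|\int f\cdot\nabla\phi^L\Big\|_p\lesssim\sum_{S\ge R}KS^{-\nu}\lesssim KR^{-\nu}.
\tag{19}
$$

Consider the divergence-free field

$$
h^L=\bar a\nabla P_k-a^L\nabla u=-\bar a\nabla\phi^L-\Xi .
$$

If $f$ is an $(x,R)$-bump, so is $\lambda\bar a^Tf$. Therefore (17)–(19) show that all components of $\nabla\phi^L$ and of $h^L$ satisfy (12), uniformly in $L$.

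**Step 3: Existence and the bound (3).** By (17) and Poincaré's inequality, $\phi^L$ is bounded in $L^2(\Omega;H^1(B))$ for every ball $B$. Along a sequence $L\to\infty$, it converges weakly in all these spaces to some $\phi_k$. Since $a^L=a$ on $B$ for large $L$, the fields $h^L$ converge weakly to

$$
h=\bar a\nabla P_k-a\nabla(P_k+\phi_k).
$$

Hence $\nabla\cdot h=0$ almost surely, which is the first equation in (1).

The inequalities (12) define closed convex sets, so they pass to the weak limits $\nabla\phi_k$ and $h$. Put $N_{jk}=N[h_j]$ and define $\sigma$ by (1). By Lemma 4, both $w=\phi_k$ and $w=\nabla N_{jk}$ satisfy (13). This proves (3).

It remains to check the almost sure growth conditions. For these $w$, the argument for (15) gives

$$
\Big\|\,\big\|w-{\textstyle\int_Q}w\big\|_{0,R}\Big\|_p\lesssim K\mu(R).
$$

Since $\sum_RR^{\nu/2-1}\mu(R)<\infty$, almost surely $\|w\|_{0,R}=o(R^{1-\nu/2})$. So $\phi_k$ is strictly sublinear. By Poincaré's inequality, $N_{jk}$ is strictly subquadratic, even with the rate $o(R^{2-\nu/2})$.

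**Step 4: Uniqueness.** Work on the almost sure event $r_*(0)<\infty$. Let $w$ be the difference of two strictly sublinear solutions of the first equation in (1). Then $\nabla\cdot a\nabla w=0$, and Caccioppoli's inequality gives $\|\nabla w\|_{0,S}\to0$. Lemma 3 with $L=\infty$ and $\xi=0$ shows that $\nabla w=0$.

Two choices of $N_{jk}$ then differ by a strictly subquadratic harmonic function, which is affine. So $\sigma$ is also unique up to a constant. ∎

## 5. The logarithm is needed for both $\phi$ and $\sigma$

This section is not used in the proof of the theorem.

**Proposition.** *For every $d\ge2$ there is a deterministic $\frac12$-elliptic field $a$, equal to $\mathrm{Id}$ for $|x_1|>1$, with the following property. For some $\tau>0$, both $\phi_1$ and $\sigma_{121}$ equal $\tau\ln|(x_1,x_2)|+O(1)$ on $\{x_1\ge1\}$.*

Here $a_\pm=\bar a_\pm=\mathrm{Id}$ and $\Phi=0$, so the hypotheses hold with $\nu=1$.

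*Proof.* For $|x_1|\ge1$ let $G=\log(x_1+ix_2)$, with argument in $(-\pi/2,3\pi/2)$. Extend $G$ to $|x_1|\le1$ by linear interpolation in $x_1$. Since $|G(1,x_2)-G(-1,x_2)|\le2\pi$, the function $G$ is globally Lipschitz. Define real functions $\alpha,\beta$ and vector fields $E,J$ on $\mathbb R^d$ by

$$
\alpha+i\beta=\tau(1+i)G,\qquad E=e_1+\nabla\alpha,\qquad J=e_1+(\partial_2\beta,-\partial_1\beta,0,\dots,0).
$$

Then $\nabla\cdot J=0$. By the Cauchy–Riemann equations, $E=J$ for $|x_1|>1$. For small $\tau$, the field

$$
a=\mathrm{Id}+\frac{(J-E)E^T}{|E|^2}
$$

is $\frac12$-elliptic, equals $\mathrm{Id}$ for $|x_1|>1$, and satisfies $aE=J$. By uniqueness, $\phi_1=\alpha$ up to a constant.

From (1) we get $\Delta\sigma_{121}=\partial_2J_1-\partial_1J_2=\Delta\beta$. So $\sigma_{121}-\beta$ is harmonic and strictly sublinear, hence constant. Finally, both $\alpha$ and $\beta$ equal $\tau\ln|(x_1,x_2)|+O(1)$ on $\{x_1\ge1\}$. ∎
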